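\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\eps{\epsilon}
\def\sm{\setminus}
\def\sign{\operatorname{sign}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{Boundary links of infinite order with vanishing eta invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eta invariants of the unitary representations of a free group define a
signature function for boundary links. Levine asked whether in high dimensions
this function determines the $F$--concordance class up to torsion, as it does
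for knots. We show that it does not. In every odd dimension we construct
infinitely many two--component boundary links whose eta invariants vanish for
all unitary representations of the free group, and such that no non--trivial
linear combination of them is slice, even topologically. The obstruction is a
signature attached to a simple module over the quantum torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Signatures and the concordance of boundary links}

An $m$--component link $L\subset S^{n+2}$ is an ordered, oriented, smooth
submanifold consisting of $m$ spheres of dimension $n$. An \emph{$F$--link} is a
link together with a homomorphism from $\pi_1(S^{n+2}\sm L)$ to the free group
$F_m$ which sends a set of meridians to the standard basis. Such a homomorphism
exists precisely when $L$ is a boundary link \cite{G72}. A concordance over
whose complement the homomorphisms extend is called an $F$--concordance. Cappell
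and Shaneson \cite{CS80} showed that for $n>1$ the $F$--concordance classes form
an abelian group $C_n(F_m)$, which vanishes for even $n$.

Let $n\geq 3$ be odd. The knot concordance group $C_n(F_1)$ was computed by
Levine \cite{L69}. A knot has finite order in this group exactly when its
Levine--Tristram signature function vanishes outside a finite set
(cf.\ \cite{Ma77}). For $m\geq 2$ Sheiham \cite{Sh03} proved that
\[ C_n(F_m)\cong \Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty\oplus(\Z/8)^\infty .\]
His invariants come from decomposing a Seifert form into simple representations
of a quiver.

There is also a direct analogue of the Levine--Tristram function. Denote by
$M_L$ the result of surgery along an $F$--link $L$. Levine \cite{L94} considered
the function
\[ \rho_L\colon \operatorname{Hom}(F_m,U(k))\to\R,\qquad \alpha\mapsto\eta(M_L,\alpha), \]
where $\eta$ is the reduced eta invariant of Atiyah, Patodi and Singer. Outside
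a nowhere dense set of representations it depends only on the $F$--concordance
class. It also obstructs ordinary concordance, and has been studied from this
point of view by Levine \cite{L94}, \cite{L07} and Friedl \cite{F05}. Related
signatures were defined by Cha and Ko \cite{CK99}, and $L^2$--versions by Harvey
\cite{H08}. In \cite[section 6]{L07} Levine asked whether $\rho_L$ is as strong
for links as it is for knots.

\begin{question}[Levine]\label{q:levine}
Do the functions $\rho_L$, for all $k$, determine the class of a
high--dimensional $F$--link in $C_n(F_m)$ up to torsion?
\end{question}

\subsection{Summary of results}

We answer question \ref{q:levine} in the negative, for all odd $n\geq 3$ and all
$m\geq 2$.

For every odd $n$, including $n=1$, we construct two--component $F$--links
$L_2,L_3,\dots$ in $S^{n+2}$. Given a finitely supported sequence of integers
$a=(a_N)$ we write $L(a)$ for the sum $\sum a_NL_N$. In theorem \ref{thm:main}
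we show that $\rho_{L(a)}$ is identically zero for every $k$, and that
nevertheless $L(a)$ and $L(b)$ are concordant only if $a=b$. Here the
concordance may be topological, and it need not be an $F$--concordance. The
$L^2$--eta invariants of $L(a)$ also vanish, for all homomorphisms which factor
through the free group. Thus eta invariants miss a free abelian subgroup of
infinite rank in $C_n(F_m)$, and they miss elements of infinite order in the
concordance group of string links in every odd dimension (corollary
\ref{cor:main}).

The links are built from elements of the group ring such as
\[ 5-x-x^{-1}-y-y^{-1}, \]
which are positive and invertible in every unitary representation. Positivity
forces the eta invariants to vanish (proposition \ref{prop:eta}). In one variable
such polynomials are the familiar source of torsion in the algebraic concordance
group \cite{L69}. To see that in two variables they have infinite order we
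impose the relation $yx=\theta xy$, with $\theta\in S^1$ transcendental. Then $x$
and $y$ generate a nilpotent group, so this coefficient system extends over every
concordance. After localization our elements present simple modules whose only
endomorphisms are complex scalars (proposition \ref{prop:simple}). A linking form
on a sum of copies of such a module has an integer signature, which is our
obstruction (theorem \ref{thm:obstruction}).

Several ingredients come from earlier work. Attaching a hermitian form to each
simple module goes back to Milnor \cite{Mi69}, and it is the basis of Sheiham's
classification, which is the closest precedent for our argument. Skew Laurent
polynomial rings were brought into concordance theory by Cochran, Orr and
Teichner \cite{COT03}. We tell our modules apart by the usual classical limit
$\theta\to 1$ of a difference equation, combined with the Brauer--Nesbitt
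argument.

In section \ref{sec:links} we construct links with prescribed intersection forms,
and in section \ref{sec:eta} we compute their eta invariants. Section
\ref{sec:obstruction} contains the obstruction and section \ref{sec:examples} the
examples.

\section{Disk links and surgery matrices}\label{sec:links}

Throughout $n=2q-1$ with $q\geq 1$. We put $\eps:=(-1)^{q+1}$ and choose
$\sqrt{\eps}\in\{1,i\}$. We write $F$ for the free group on $x,y$. Group rings
carry the involution $\overline{\sum c_gg}=\sum\bar c_gg^{-1}$, and $B^*$ is the
conjugate transpose of a matrix $B$. Modules are left modules, and the form with
matrix $B$ is $(u,v)\mapsto uBv^*$.

\subsection{Concordance and disk links}\label{sec:disk}

Two links $L,L'$ are \emph{concordant} if their components cobound disjoint,
locally flat, topologically embedded copies of $S^n\times[0,1]$ in
$S^{n+2}\times[0,1]$. For $n=1$ the manifold $M_L$ is formed using the zero
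framing. A concordance has a normal bundle \cite{KS75}, \cite[section 9.3]{FQ90},
and surgery along it gives a compact oriented topological manifold $W$ with
\[ \partial W=M_L\sqcup -M_{L'},\qquad H_*(W,M_L;\Z)=H_*(W,M_{L'};\Z)=0 .\]
Corresponding meridians of $L$ and $L'$ are homologous in $W$.

Let $\Delta:=D^2\times[-1,1]^n$ and let
$T:=\{\text{two interior points}\}\times[-1,1]^n\subset\Delta$. The meridians
identify $\pi_1(\Delta\sm T)$ with $F$. A \emph{disk link}, also called a string
link, is a pair $S$ of disjoint smooth $n$--disks in $\Delta$ which agrees with
$T$ near $\partial\Delta$. An \emph{$F$--disk link} is a disk link with a
homomorphism $\pi_1(\Delta\sm S)\to F$ which extends the natural one on
$\partial\Delta\sm T$.

Disk links are multiplied by stacking them along the first coordinate of
$[-1,1]^n$. We write $S^{-1}$ for the reflection of $S$ in this coordinate. These
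operations make the concordance classes of disk links into a group \cite{LD88}.
Gluing a second copy of $(\Delta,T)$ to $(\Delta,S)$ along the boundary gives a
link in $S^{n+2}$, the \emph{closure} of $S$. For $n>1$ the closure of a product
of $F$--disk links is the connected sum which defines the addition in $C_n(F_2)$,
and the closure of $S^{-1}$ represents the negative of the closure of $S$.

\subsection{Links with a given surgery matrix}

Let $V_0$ be the boundary connected sum of two copies of $S^1\times D^{2q+1}$.
Its boundary is the result of surgery along the trivial two--component link, and
$\pi_1(V_0)=F$.

\begin{definition}
A two--component $F$--link $L$ has \emph{surgery matrix} $B$ if $M_L$ bounds,
over $F$, a manifold $V$ which is obtained from $V_0$ by attaching
$(q+1)$--handles along null--homotopic spheres, and $B$ is a matrix for the
intersection form on $H_{q+1}(V;\Z[F])$.
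\end{definition}

Such a $V$ is homotopy equivalent to a wedge of two circles and some
$(q+1)$--spheres. Hence for any coefficient system on $V$ the intersection form
is obtained from $B$ by change of coefficients.

The following is a version of Wall's realization construction
\cite[theorem 5.8]{W70}, as used for homology surgery in \cite{CS74}.

\begin{proposition}\label{prop:realize}
To each $2\times2$ matrix $C$ over $\Z[F]$ with augmentation
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ one can assign an
$F$--disk link $S(C)$ with the following property. For any such matrices
$C_1,\dots,C_r$ and any signs $\delta_j=\pm1$, the closure of
$S(C_1)^{\delta_1}\cdots S(C_r)^{\delta_r}$ has surgery matrix
$\bigoplus_j\delta_j(C_j+\eps C_j^*)$.
\end{proposition}

\begin{proof}
Take two small standard framed $q$--spheres $\Sigma_1,\Sigma_2$ in the interior
of $\Delta\sm T$ which bound disjoint $(q+1)$--disks, and join them to the base
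point. An arc from $\Sigma_i$ to $\Sigma_j$, where $i=j$ is allowed, determines
an element $g\in F$. Pushing a finger of $\Sigma_i$ along the arc and through
$\Sigma_j$ is a regular homotopy of framed spheres. Its trace has one double
point, with group element $g$ and with a sign which we can choose. We make one
such move for each summand $\pm g$ of each entry $C_{ij}$.

The result is a pair of embedded framed spheres $\Sigma_1',\Sigma_2'$ which are
null--homotopic in $\Delta\sm T$. Attach $(q+1)$--handles to
$(\Delta\sm T)\times[0,1]$ along them. The cores, the traces and the original
disks form two framed immersed $(q+1)$--spheres. By \cite[theorem 5.2]{W70} their
equivariant intersection matrix is $C+\eps C^*$.

We now arrange that surgery on $S^{2q+1}\supset\Delta$ along
$\Sigma_1',\Sigma_2'$ gives $S^{2q+1}$ again. If $q\geq2$ this is automatic. Let
$E$ be the result of attaching the two handles to $D^{2q+2}$. Both $E$ and
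$\partial E$ are simply connected, and $\dim E\geq6$. In $E$ the two immersed
spheres have self--intersection number zero and mutual intersection number one.
The Whitney trick makes them embedded spheres with trivial normal bundles which
meet in one point. The complement of a regular neighborhood of their union is an
$h$--cobordism from $S^{2q+1}$ to $\partial E$, hence
$\partial E\cong S^{2q+1}$.

If $q=1$ we need an adjustment. Crossing changes along some disjoint arcs turn
$\Sigma_1'\cup\Sigma_2'$ into a Hopf link in $\Delta$ with linking number one. We
isotope these arcs, relative to their endpoints, in the complement of
$\Sigma_1'\cup\Sigma_2'$ and of each other, but we allow them to cross $T$. This
does not affect the isotopy class in $\Delta$ of the link which they produce. Since
the meridians generate $F$, we can arrange in this way that every arc has group
element $1$. We make these crossing changes and give both curves the zero
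framing. The intersection matrix changes by an integer matrix. This integer
matrix is zero, because the augmentation is
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ both before and
after. Surgery on the zero--framed Hopf link gives $S^3$.

In both cases the surgered copy of $\Delta$ is the complement of an open ball in
$S^{2q+1}$. By the disk theorem we can identify it with $\Delta$ relative to the
boundary. Let $S(C)$ be the image of $T$. It is an $F$--disk link, since the
surgeries were done on spheres which are null--homotopic in $\Delta\sm T$.

The closure of $S(C_1)^{\delta_1}\cdots S(C_r)^{\delta_r}$ is obtained from the
trivial link by surgery along $r$ such pairs of spheres. We attach the
corresponding handles to $V_0$. The regular homotopies belonging to different
factors take place in disjoint balls, and a reflection changes the sign of all
intersection numbers. So the intersection matrix is the stated block sum.
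\end{proof}

\section{Eta invariants of links with a surgery matrix}\label{sec:eta}

For a closed oriented smooth manifold $M$ of odd dimension and a representation
$\alpha\colon\pi_1(M)\to U(k)$ we denote by $\eta(M,\alpha)\in\R$ the reduced eta
invariant. If $\dim M\equiv3\bmod4$ and $\varphi\colon\pi_1(M)\to G$ is a
homomorphism, we denote by $\eta^{(2)}(M,\varphi)\in\R$ the reduced $L^2$--eta
invariant of Cheeger and Gromov \cite{ChG85}. We only need the following
formulas, which also fix our sign conventions. The signature of an
$\eps$--hermitian form means the signature of $\sqrt\eps$ times the form.

\begin{theorem}[\cite{APS75}, \cite{R93}]\label{thm:aps}
Let $V$ be a compact oriented smooth $(2q+2)$--manifold with boundary $M$.
\begin{enumerate}
\item For $\alpha\colon\pi_1(V)\to U(k)$ we have
$\eta(M,\alpha)=\sign_\alpha(V)-k\sign(V)$.
\item If $q$ is odd, then for $\varphi\colon\pi_1(V)\to G$ we have
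$\eta^{(2)}(M,\varphi)=\sign^{(2)}(V,\varphi)-\sign(V)$.
\end{enumerate}
\end{theorem}

Here $\sign_\alpha$ is the signature of the twisted intersection form, and
$\sign^{(2)}$ is the von Neumann signature of the intersection form over the
group von Neumann algebra of $G$ (cf.\ \cite{LS03}).

\begin{definition}
An element $g=\bar g\in\C[F]$ is \emph{strictly positive} if it acts as a
positive invertible operator in every unitary representation of $F$ on a Hilbert
space.
\end{definition}

\begin{proposition}\label{prop:eta}
Let $L$ have surgery matrix $B$. Assume that $\sqrt\eps B$ is congruent over
$\C[F]$ to $\diag(\delta_1g_1,\dots,\delta_rg_r)$, where $\delta_j=\pm1$ and each
$g_j$ is strictly positive. Then $\eta(M_L,\alpha)=0$ for all
$\alpha\colon F\to U(k)$. If $q$ is odd, then also $\eta^{(2)}(M_L,\varphi)=0$
for all $\varphi\colon F\to G$.
\end{proposition}

\begin{proof}
Let $V$ be as in the definition of a surgery matrix and put $s:=\sum\delta_j$.
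Each $\alpha(g_j)$ is positive definite, so $\sign_\alpha(V)=ks$. The trivial
representation gives $\sign(V)=s$. Each $\varphi(g_j)$ is positive and invertible
on $\ell^2(G)$, so $\sign^{(2)}(V,\varphi)=s$. Now apply theorem \ref{thm:aps}.
\end{proof}

\section{The quantum torus and the main obstruction theorem}\label{sec:obstruction}

\subsection{The coefficient ring}

Fix a transcendental number $\theta\in S^1$. Let $D:=\C(x)$ and let $\sigma$ be
the $\C$--algebra automorphism of $D$ with $\sigma(x)=\theta x$. Its fixed field is
$\C$, since $\theta$ is not a root of unity. We form the skew Laurent polynomial
ring
\[ R:=D[y^{\pm1};\sigma],\qquad yd=\sigma(d)y\quad\text{for }d\in D. \]
This is a localization of the quantum torus. It is a left and right principal
ideal domain, and $\C$ is central in it. We denote its skew field of fractions
by $K$. Since $\bar\theta=\theta^{-1}$, complex conjugation together with
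$\bar x=x^{-1}$ and $\bar y=y^{-1}$ defines an involution on $R$ and on $K$. The
obvious map $\C[F]\to R$ respects the involutions.

The image of $F$ in $R$ is the Heisenberg group
\[ H:=\{\theta^lx^ry^s\mid l,r,s\in\Z\}. \]
It is torsion--free and nilpotent, with center $\langle\theta\rangle$ and
$H/\langle\theta\rangle=\Z^2$. As $\theta$ is transcendental, the map
$\Z[H]\to R$ is injective. Hence $K$ contains the skew field of fractions of
$\Z[H]$. The following lemma is therefore a special case of
\cite[proposition 2.10]{COT03}.

\begin{lemma}\label{lem:acyclic}
Let $(W,M)$ have the homotopy type of a finite CW--pair and let
$\pi_1(W)\to H$ be a homomorphism. If $H_*(W,M;\Q)=0$, then $H_*(W,M;K)=0$.
\end{lemma}

\subsection{A family of simple modules}

\begin{definition}
A Laurent polynomial $w\in\Q(i)[x^{\pm1}]$ is \emph{admissible} if $\bar w=w$,
if $w$ is not constant, and if its constant term is non--zero. For such $w$ we put
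\[ f_w:=w-y-y^{-1}\in R,\qquad A_w:=R/Rf_w. \]
\end{definition}

Note that $\bar f_w=f_w$. An $R$--module is the same as a $D$--vector space with a
$\sigma$--semilinear bijection $y$. If $y$ has matrix $Y$ in some basis, then a
change of basis with matrix $G$ replaces $Y$ by $G^{-1}Y\sigma(G)$. The module
$A_w$ has the $D$--basis $y^{-1},1$, and in this basis $y$ has the matrix
\begin{equation}\label{eq:matrix}
Y_w=\begin{pmatrix}0&-1\\1&w\end{pmatrix}.
\end{equation}

We let $\theta$ tend to $1$ by means of a valuation. The field $\Q(i)(\theta)$ is
a rational function field, so it has a $(\theta-1)$--adic valuation. Extend it to
a valuation $\nu$ of $\C$. The residue field $\kappa$ contains $\Q(i)$. Extend
$\nu$ to $D$ by the Gauss rule $\nu(\sum c_jx^j)=\min_j\nu(c_j)$, and let
$\O\subset D$ be the valuation ring. Then
\begin{enumerate}
\item the residue field of $\O$ is $\kappa(x)$,
\item every element of $D^\times$ is the product of a unit of $\O$ and an element
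of $\C^\times$,
\item $\sigma(\O)=\O$, and $\sigma$ induces the identity on $\kappa(x)$.
\end{enumerate}
We call a $D$--basis of an $R$--module \emph{integral} if the matrix of $y$ has
entries in $\O$.

\begin{lemma}\label{lem:limit}
Let $A$ be an $R$--module which has a finite integral basis. Let
$\chi_A\in\kappa(x)[t]$ be the characteristic polynomial of the reduction of the
matrix of $y$. Then $\chi_A$ does not depend on the integral basis. If $\chi_A$
is irreducible, then $A$ is simple.
\end{lemma}

\begin{proof}
The $\O$--span of an integral basis is a lattice which $y$ maps into itself, so
every basis of this lattice is integral. Two bases of the same lattice differ by
some $G\in GL(\O)$. By (3) the matrices $G$ and $\sigma(G)$ have the same
reduction. Hence the reductions of $Y$ and $G^{-1}Y\sigma(G)$ are conjugate, and
$\chi_A$ depends only on the lattice.

Now take two such lattices. An invertible matrix over $D$ can be diagonalized by
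row and column operations over $\O$, using an entry of least valuation as the
pivot. So we can choose bases of the two lattices which differ by a diagonal
matrix $G$. By (2) we may assume that the entries of $G$ lie in $\C$. Then
$\sigma(G)=G$, and the two matrices of $y$ have the same characteristic
polynomial even before reduction. This proves the first statement.

Let $A'\subset A$ be a proper non--zero submodule and let $\Gamma$ be one of our
lattices. The $\O$--module $\Gamma/(\Gamma\cap A')$ is finitely generated and
torsion--free, hence free. Therefore $\Gamma$ has a basis which extends a basis
of $\Gamma\cap A'$. In this basis the matrix of $y$ is block triangular, so
$\chi_A$ is reducible.
\end{proof}

\begin{proposition}\label{prop:simple}
Let $w$ and $w'$ be admissible.
\begin{enumerate}
\item $A_w$ is a simple $R$--module.
\item If $A_w\cong A_{w'}$, then $w=w'$.
\item $\operatorname{End}_R(A_w)=\C$.
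\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:matrix} we have $\chi_{A_w}=t^2-wt+1$. Since $\Q(i)$ embeds in
$\kappa$, this polynomial determines $w$. So (2) follows from lemma
\ref{lem:limit}.

Suppose that $t^2-wt+1$ has a root $u\in\kappa(x)$. The other root is $u^{-1}$,
and both roots are integral over the integrally closed ring $\kappa[x^{\pm1}]$.
Hence $u$ is a unit $cx^j$ of this ring. Then $w=u+u^{-1}$ is constant if $j=0$,
and has constant term zero if $j\neq0$. Both cases are excluded. So $\chi_{A_w}$
is irreducible, and (1) follows from lemma \ref{lem:limit}.

An $R$--endomorphism $\phi$ of $A_w$ is $D$--linear, and its matrix $G$ satisfies
$GY_w=Y_w\sigma(G)$. Thus $G$ and $\sigma(G)$ are conjugate. The coefficients of
the characteristic polynomial of $G$ are therefore fixed by $\sigma$, so they lie
in $\C$. Hence $\phi$ has an eigenvalue $c\in\C$. Now $\phi-c$ is an
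$R$--endomorphism of a simple module which is not injective, so $\phi=c$.
\end{proof}

\subsection{Self--dual lattices}

Given a hermitian form $\lambda$ on $K^r$ and an $R$--submodule
$\Lambda\subset K^r$ we write
\[ \Lambda^\#:=\{u\in K^r\mid\lambda(u,v)\in R\text{ for all }v\in\Lambda\}. \]

\begin{proposition}\label{prop:lattice}
Let $\lambda$ be the form on $K^r$ with matrix
$\diag(\delta_1f_{w_1},\dots,\delta_rf_{w_r})$, where $\delta_j=\pm1$ and each
$w_j$ is admissible. Assume that there is an $R$--submodule $\Lambda$ with
$R^r\subset\Lambda=\Lambda^\#$. Then for every admissible $w$
\[ \sum_{j\,:\,w_j=w}\delta_j=0. \]
\end{proposition}

\begin{proof}
Right multiplication by $f_w$ identifies $Rf_w^{-1}/R$ with $A_w$. On this module
we have the pairing
\[ b_w\colon Rf_w^{-1}/R\times Rf_w^{-1}/R\to K/R,\qquad (u,v)\mapsto uf_w\bar v. \]
It is not zero, since $b_w(f_w^{-1},f_w^{-1})=f_w^{-1}\notin R$. The form $\lambda$
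induces the linking form $b=\bigoplus_j\delta_jb_{w_j}$ on
\[ A:=(R^r)^\#/R^r=\bigoplus_jRf_{w_j}^{-1}/R=\bigoplus_jA_{w_j}. \]
We have $\Lambda=\Lambda^\#\subset(R^r)^\#$. So $P:=\Lambda/R^r$ is a submodule
of $A$ with $P=P^\perp$.

By proposition \ref{prop:simple} the module $A$ is semisimple, and its isotypic
components are the modules $A_w\otimes_\C\C^{J(w)}$, where
$J(w):=\{j\mid w_j=w\}$. These components are mutually orthogonal, and $P$ is the
sum of its intersections $P_w$ with them. Hence $P_w$ equals its orthogonal
complement in $A_w\otimes_\C\C^{J(w)}$.

Since $\C$ is central in $K$ we have
\[ b(u\otimes\xi,v\otimes\zeta)=\langle\xi,\zeta\rangle\,b_w(u,v),
\qquad\text{where }\langle\xi,\zeta\rangle:=\sum_{j\in J(w)}\delta_j\xi_j\bar\zeta_j. \]
As $A_w$ is simple with endomorphism ring $\C$, every submodule of
$A_w\otimes_\C\C^{J(w)}$ has the form $A_w\otimes_\C U$ for a unique complex
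subspace $U$. Because $b_w\neq0$, the orthogonal complement of this submodule is
$A_w\otimes_\C U^\perp$. So $P_w$ corresponds to a subspace with $U=U^\perp$.
The non--singular complex hermitian form $\langle\,,\rangle$ therefore has
signature zero.
\end{proof}

\subsection{Main obstruction theorem}

\begin{theorem}\label{thm:obstruction}
Let $L$ and $L'$ have surgery matrices $B$ and $B'$. Assume that
$\sqrt\eps\,(B\oplus-B')$ is congruent over $R$ to
$\diag(\delta_1f_{w_1},\dots,\delta_rf_{w_r})$, where $\delta_j=\pm1$ and each
$w_j$ is admissible. If $L$ and $L'$ are concordant, then for every admissible $w$
\[ \sum_{j\,:\,w_j=w}\delta_j=0. \]
\end{theorem}

\begin{proof}
Let $V,V'$ be manifolds which realize $B,B'$, and let $W$ be the homology
cobordism of section \ref{sec:disk}. Gluing along $M_L$ and $M_{L'}$ we get a
closed oriented topological $(2q+2)$--manifold
\[ Z:=V\cup -W\cup -V'. \]

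We first define a homomorphism $\pi_1(Z)\to H$. Let $\varphi$ and $\varphi'$ be
the homomorphisms from $\pi_1(M_L)$ and $\pi_1(M_{L'})$ to $H$ which are given by
the $F$--structures. By Stallings' theorem \cite{St65} a homology equivalence
induces isomorphisms on the quotients of the fundamental groups by the terms of
the lower central series. Hence $\varphi$ extends over $\pi_1(W)$. Let $\psi$ be
the restriction of this extension to $\pi_1(M_{L'})$.

Corresponding meridians are homologous in $W$, so $\psi$ and $\varphi'$ agree
modulo the center of $H$. It follows that $\psi(g)=\theta^{l(g)}\varphi'(g)$ for
a homomorphism $l\colon H_1(M_{L'};\Z)=\Z^2\to\Z$. Conjugation by $x^sy^t$
multiplies $x$ by $\theta^t$ and $y$ by $\theta^{-s}$. Therefore $\psi$ is
conjugate to $\varphi'$. So the $H$--covers of the three pieces fit together to
an $H$--cover of $Z$, which restricts to the standard covers of $V$ and $V'$.

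Next we show that the map
\[ \iota\colon K^r=H_{q+1}(V;K)\oplus H_{q+1}(V';K)\to H_{q+1}(Z;K) \]
is an isomorphism. The intersection form of $Z$ pulls back under $\iota$ to
$B\oplus-B'$. This matrix is invertible over $K$, since all $f_{w_j}$ are
non--zero. Hence $\iota$ is injective. Invertibility of $B'$ also shows that
$H_{q+1}(V';K)\to H_{q+1}(V',M_{L'};K)$ is an isomorphism, so
$H_q(M_{L'};K)\to H_q(V';K)$ is injective. By lemma \ref{lem:acyclic} the map
$H_*(V;K)\to H_*(V\cup W;K)$ is an isomorphism. The Mayer--Vietoris sequence of
$Z=(V\cup W)\cup V'$ now shows that $\iota$ is surjective.

Let $\Lambda$ be the image of $H_{q+1}(Z;R)$ in $H_{q+1}(Z;K)=K^r$. It is the
quotient of $H_{q+1}(Z;R)$ by its torsion submodule, and it contains
$R^r=H_{q+1}(V;R)\oplus H_{q+1}(V';R)$. The intersection form is $R$--valued on
$\Lambda$. Since $R$ is a principal ideal domain, Poincar\'e duality and the
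universal coefficient theorem show that every $R$--linear map $\Lambda\to R$ is
given by intersection with an element of $\Lambda$. As the form is non--singular
over $K$, this means that $\Lambda=\Lambda^\#$.

The relations $R^r\subset\Lambda=\Lambda^\#$ are unaffected if we multiply the
form by $\sqrt\eps$ or change the basis of $R^r$. The theorem therefore follows
from proposition \ref{prop:lattice}.
\end{proof}

\section{Examples}\label{sec:examples}

For an integer $N\geq2$ let
\[ p_N:=1+N(4-x-x^{-1}-y-y^{-1}),\qquad
C_N:=\begin{pmatrix}1-x&p_N\\0&1-x\end{pmatrix}, \]
and put $B_N:=C_N+\eps C_N^*$. The augmentation of $C_N$ is
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. We also define
\[ h:=\begin{cases}2-x-x^{-1}&\text{if }\eps=1,\\ i(x^{-1}-x)&\text{if }\eps=-1,\end{cases}
\qquad w_N^\pm:=4-x-x^{-1}+\frac{1\pm h}{N}. \]
We regard $f_{w_N^\pm}=w_N^\pm-y-y^{-1}$ both as an element of $\C[F]$ and as an
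element of $R$.

\begin{lemma}\label{lem:matrices}
\mbox{}
\begin{enumerate}
\item $\sqrt\eps B_N$ is congruent over $\C[F]$ to
$\diag(f_{w_N^+},-f_{w_N^-})$.
\item The elements $f_{w_N^\pm}$ are strictly positive.
\item The polynomials $w_N^\pm$, $N\geq2$, are admissible and pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\bar p_N=p_N$ we have $\sqrt\eps B_N=hI+p_NJ$, where
\[ J=\begin{pmatrix}0&1\\1&0\end{pmatrix}\text{ if }\eps=1,\qquad
J=\begin{pmatrix}0&i\\-i&0\end{pmatrix}\text{ if }\eps=-1. \]
In both cases $J$ is hermitian with eigenvalues $1$ and $-1$. A constant unitary
matrix therefore transforms $\sqrt\eps B_N$ into $\diag(p_N+h,-(p_N-h))$. We have
$p_N\pm h=Nf_{w_N^\pm}$, and the factor $N$ is removed by scaling the basis with
$N^{-1/2}$.

(2) We can write
\[ Nf_{w_N^\pm}=g^\pm(x)+N(1-y)\overline{(1-y)},\qquad
g^\pm:=1+N(2-x-x^{-1})\pm h. \]
The second summand is a non--negative operator in every unitary representation.
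By the spectral theorem it suffices to show that $g^\pm>0$ on the unit circle. If
$\eps=1$, then $g^\pm(e^{i\tau})=1+2(N\pm1)(1-\cos\tau)\geq1$. If $\eps=-1$, then
\[ g^\pm(e^{i\tau})=1+2N-2N\cos\tau\pm2\sin\tau\geq1+2N-2\sqrt{N^2+1}. \]
This is positive, because $(1+2N)^2-4(N^2+1)=4N-3>0$.

(3) The polynomial $h$ is fixed by the involution, and hence so is $w_N^\pm$. If
$\eps=1$, then $w_N^\pm$ has constant term $4+(1\pm2)/N$, and the coefficient of
$x$ is $-1\mp1/N$. If $\eps=-1$, then these numbers are $4+1/N$ and $-1\mp i/N$.
None of them is zero, and the coefficient of $x$ determines $N$ and the sign.
\end{proof}

Let $S_N:=S(C_N)$ be the $F$--disk link of proposition \ref{prop:realize} and let
$L_N$ be its closure. For a finitely supported sequence of integers
$a=(a_N)_{N\geq2}$ we denote by $L(a)$ the closure of any word in the
$S_N^{\pm1}$ in which $S_N$ has exponent sum $a_N$. The empty word gives the
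trivial link.

\begin{theorem}\label{thm:main}
Let $n\geq1$ be odd. The two--component $F$--links $L(a)\subset S^{n+2}$ have the
following properties.
\begin{enumerate}
\item $\eta(M_{L(a)},\alpha)=0$ for all $k$ and all $\alpha\colon F\to U(k)$. If
$n\equiv1\bmod4$, then also $\eta^{(2)}(M_{L(a)},\varphi)=0$ for all
homomorphisms $\varphi\colon F\to G$.
\item If $L(a)$ and $L(b)$ are topologically concordant, then $a=b$. In
particular $L(a)$ is not topologically slice for $a\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By proposition \ref{prop:realize} the link $L(a)$ has a surgery matrix which is a
block sum, with one block $\pm B_N$ for each letter $S_N^{\pm1}$. Statement (1)
follows from lemma \ref{lem:matrices} (1), (2) and proposition \ref{prop:eta}.

By lemma \ref{lem:matrices} (1), (3) we can apply theorem \ref{thm:obstruction} to
$L(a)$ and $L(b)$. The entry $f_{w_N^+}$ occurs once in each block $\pm B_N$, with
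the sign of that block, and it occurs in no other block. So for $w=w_N^+$ the sum
in theorem \ref{thm:obstruction} equals $a_N-b_N$. This proves (2).
\end{proof}

\begin{corollary}\label{cor:main}
Let $m\geq2$ and let $n$ be odd.
\begin{enumerate}
\item If $n\geq3$, then $C_n(F_m)$ contains a free abelian subgroup of infinite
rank, each element of which is represented by an $F$--link $L$ with
$\rho_L\equiv0$ for all $k$. Thus the answer to question \ref{q:levine} is no.
\item The concordance group of $m$--component $n$--dimensional disk links, smooth
or topological, contains a subgroup which maps onto $\Z^\infty$, each element of
which is represented by an $F$--disk link whose closure $L$ has $\rho_L\equiv0$
for all $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
First let $m=2$. For $n\geq3$ the link $L(a)$ represents
$\sum a_N[L_N]\in C_n(F_2)$. An $F$--concordance is a concordance, so (1) follows
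from theorem \ref{thm:main}. Concordant disk links have concordant closures. By
theorem \ref{thm:main} the exponent sums are therefore well--defined on the
subgroup generated by the $S_N$, which proves (2).

For $m>2$ we add $m-2$ split trivial components. This adds $1$--handles to $V$ and
does not change its intersection matrix, so the proof of proposition
\ref{prop:eta} applies to all unitary representations of $F_m$. A concordance
between the enlarged links restricts to a concordance between the sublinks formed
by the first two components.
\end{proof}

\begin{remark}
\mbox{}
\begin{enumerate}
\item If $n\geq3$, then $V$ is built from its boundary by attaching handles of
index at least three. Hence $\pi_1(M_{L(a)})=F$, and theorem \ref{thm:main} (1)
covers every unitary representation of this manifold. If $n=1$, then it covers
every representation which factors through a nilpotent group, since for a boundary
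link the map to $F$ induces isomorphisms on all lower central quotients.
\item The relation $yx=\theta xy$ cannot be replaced by $yx=xy$. The commutative
images of the $f_{w_N^\pm}$ are positive on the torus, so by Artin's theorem they
are sums of squares in its real function field. By Pfister's local--global
principle the forms $\sqrt\eps B_N$ then have finite order in the hermitian Witt
group of $\C(x,y)$. The step of our proof which fails is proposition
\ref{prop:simple} (3). For $\theta=1$ the endomorphism ring of $A_w$ is the
function field of the curve $f_w=0$, and there are many more submodules.
\end{enumerate}
\end{remark}

\end{document}
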